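\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bCx}{\mathbb{C}^\times}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HW}{\mathit{HW}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Seidel elements and\\ homological mirror symmetry for the conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

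\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan, Pomerleano and Ueda on homological mirror symmetry for the conifold. The only holomorphic triangle that has to be counted is a constant one.
\end{abstract}

\section{Introduction}

The conifold has both a smoothing and a small resolution, and mirror symmetry exchanges the two once a divisor is removed from each. On the symplectic side, fix distinct points $a_1,a_2\in\bCx$ and set
\[
 Y^0=\{(z,u_1,v_1,u_2,v_2)\in\bCx\times\bC^4 \mid u_1v_1=z-a_1,\ u_2v_2=z-a_2\}.
\]
Two rays in the $z$-plane which separate $a_1$ from $a_2$ give Lagrangian submanifolds $L_0,L_1\cong\bR^3$ of $Y^0$. We write $\cW$ for the full subcategory on these two objects of the wrapped Fukaya category over $\bC$.

On the complex side, let $\bCx$ act on $\bC^4$ with weights $1,1,-1,-1$ on the coordinates $x,y,t_1,t_2$. The resolved conifold is
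\[
 X=(\bC^4\setminus\{x=y=0\})/\bCx=\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1).
\]
Put $w_1=xt_2-1$, $w_2=yt_1-1$ and $X^0=X\setminus\{w_1w_2=0\}$, and let $\cO(i)$ be the pull-back of $\cO_{\bP^1}(i)$ to $X^0$. Our purpose is to give a new proof of the following result of Chan, Pomerleano and Ueda.

\begin{theorem}[{\cite[Theorem 1.2]{CPU}}]\label{th:hms}
The triangulated categories $D^b\cW$ and $D^b\coh X^0$ are equivalent by a functor which takes $L_0$ to $\cO$ and $L_1$ to $\cO(1)$.
\end{theorem}

The proof in \cite{CPU} computes the whole multiplication table of $\cW$. It adapts Pascaleff's count \cite{Pas} of holomorphic sections of a Lefschetz fibration over a triangle, and then adapts a theorem of McLean \cite{McL} to compare wrapping along the fibration with ordinary wrapping. Equivalences for related spaces have since been obtained from partially wrapped categories, microlocal sheaves and sectorial descent; see for example \cite{ASy,Gam,HS}.

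We use none of these results. From Floer theory we need only the definition of wrapped Floer cohomology and its Hamiltonian invariance. The torus action on $Y^0$ makes the cohomology of $\cW$ linear over $R=\bC[w_1^{\pm1},w_2^{\pm1}]$. For $l=1,2$ we find morphisms $e_l$ and $f_l$ which pass $a_l$ in opposite directions, and three observations determine their product:
\begin{itemize}
\item It comes from a Floer complex with two generators, so $f_le_l=\alpha+\beta w_l$.
\item It is not zero, because of a constant triangle.
\item It is not invertible, because a Lagrangian sphere meets just one of $L_0$ and $L_1$.
\end{itemize}
Hence $f_le_l=1+w_l$ after rescaling. A count of intersection points then shows that there are no further generators or relations. The comparison of wrappings is replaced by a direct calculation of a Hamiltonian vector field.

Several ingredients are borrowed. The units $w_l$ are Seidel elements \cite{Sei97}. Their role as mirror coordinates for conic fibrations is explained by Lekili and Segal \cite{LS}; see also \cite{XL}. The closest earlier computation is that of Groman \cite{Gro}, who grades the wrapped Floer cohomology of a section of a semi-toric fibration by winding number, presents it by one relation $xy=g$, and finds the Laurent polynomial $g$ by wall-crossing. Abouzaid and Auroux \cite{AA} also reduce a Floer ring to one Laurent polynomial, and relate slopes of Hamiltonians to Newton polytopes. What we add is the way in which the relation and the basis are obtained.

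In Section \ref{sc:SYZ} we fix the Liouville structure and describe the flow of the SYZ fibration. Section \ref{sc:coh} treats the complex side. In Section \ref{sc:fuk} we compute $\cW$ and prove Theorem \ref{th:hms}. The appendix states the general facts about wrapped Floer cohomology that we use, and makes our Hamiltonians linear at infinity.

\section{The SYZ fibration and its Lagrangian sections}\label{sc:SYZ}

Arguments of complex numbers take values in $\bR/\bZ$, the subscript $l$ is read modulo $2$, and $\omega(X_H,\cdot)=-dH$. In \cite[Section 6 and Appendix A]{CPU}, the category $\cW$ is defined after deforming the K\"ahler form so that both conic fibrations become trivial near their horizontal boundaries. We begin with an explicit form of this standard modification (cf.~\cite{Sei03}).

On $\bC^2$ put $\mu=\frac12(|u|^2-|v|^2)$, $\mu_+=\max(\mu,0)$ and $\theta=-\arg v$. The standard Liouville form is
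\[
 \mu\,d\theta+\kappa_0(\mu,|uv|)\,d\arg(uv),
 \qquad \kappa_0(\mu,t)=\tfrac12\bigl(\mu+\sqrt{\mu^2+t^2}\bigr).
\]
Choose a smooth convex function $h(\mu)$ which equals $\kappa_0(\mu,1)$ near $0$ and $\mu_+$ for $|\mu|\ge2$. Then $\chi=(h-\mu_+)/(\kappa_0(\mu,1)-\mu_+)$ is smooth and non-negative, equals $1$ near $0$, and vanishes for $|\mu|\ge 2$. Set
\[
 \kappa=\mu_++\chi(\mu)(\kappa_0-\mu_+),
 \qquad
 \Theta=\mu\,d\theta+\kappa(\mu,|uv|)\,d\arg(uv).
\]
The form $\Theta$ is smooth on $\bC^2$, since $\kappa_0-\mu_+=\frac12\min(|u|^2,|v|^2)$. We have $\kappa(\mu,1)=h(\mu)$ and $\partial_t\kappa\ge0$.

Write $s=\log|z|$ and $\theta_0=\arg z$. Moving $a_1$ and $a_2$ is a Liouville deformation, so we may place them at $(s,\theta_0)=(2,\frac14)$ and $(2,\frac34)$. Choose smooth functions $g_l:\bCx\to\bC$ such that
\begin{itemize}
\item $g_l=1$ outside the half-strip $\{s>1,\ |\theta_0-\arg a_l|<\frac18\}$,
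\item for $s\ge3$, the function $g_l$ is independent of $s$ and $|g_l|=1$, and
\item $g_l$ has non-negative Jacobian, vanishes only at $a_l$, and is a constant multiple of $z-a_l$ near $a_l$.
\end{itemize}
To construct them, let $|g_l|$ be a non-decreasing function of $|z-a_l|$ which is $1$ outside a small disk, set $\arg g_l=\arg(z-a_l)$ on that disk, and extend $\arg g_l$ along the half-strip. Multiplying $u_l$ by the nowhere vanishing function $g_l/(z-a_l)$, we rewrite the equations of $Y^0$ as $u_lv_l=g_l(z)$. In these coordinates we define
\[
 \lambda=s\,d\theta_0+\Theta(u_1,v_1)+\Theta(u_2,v_2),
 \qquad
 \rho=(s,\mu_1,\mu_2):Y^0\to\bR^3.
\]
The map $\rho$ is proper. Both $\lambda$ and $\rho$ are invariant under the $T^2$-action which rotates $\theta_1$ and $\theta_2$.

\begin{lemma}\label{lm:model}
The form $\omega=d\lambda$ is symplectic, and the components of $\rho$ Poisson commute. The Liouville vector field $Z$ satisfies $Z\mu_l=\mu_l$, and $Zs-s$ is bounded.
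\end{lemma}

\begin{proof}
Away from $z=a_1,a_2$ we have
\[
 \omega=\nu\,ds\wedge d\theta_0+\sum_l d\mu_l\wedge(d\theta_l+\partial_\mu\kappa\;d\arg g_l),
\]
where $\kappa$ is evaluated at $(\mu_l,|g_l|)$. Here $\nu\ge1$, because $\partial_t\kappa$ and the Jacobians of the $g_l$ are non-negative. By continuity, $\omega$ is non-degenerate wherever $T^2$ acts freely. At a point where $u_l=v_l=0$, it is the sum of the standard form on $\bC^2$ and an area form on the other conic. The formula for $\omega$ gives
\begin{equation}\label{eq:fields}
 X_{\mu_l}=\partial_{\theta_l},
 \qquad
 X_s=\nu^{-1}\Bigl(\partial_{\theta_0}-\sum_l\partial_\mu\kappa\,\frac{\partial\arg g_l}{\partial\theta_0}\,\partial_{\theta_l}\Bigr).
\end{equation}
Thus the components of $\rho$ commute, and $Z\mu_l=\lambda(X_{\mu_l})=\mu_l$.

The function $Zs-s=\lambda(X_s)-s$ vanishes outside the two half-strips. Over the $l$-th one it depends only on $(z,u_l,v_l)$, vanishes for $|\mu_l|\ge2$, and is independent of $s$ for $s\ge3$. So it is bounded.
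\end{proof}

It follows that $(Y^0,\lambda)$ is the completion of the Liouville domain $\{|\rho|\le N\}$ for large $N$.

\begin{remark}
The form $\Theta$ equals $\mu\,d\arg u$ for $\mu\ge2$ and $\mu\,d\theta$ for $\mu\le-2$, which is the triviality required in \cite{CPU}. To deform $\lambda$ back to the K\"ahler primitive, multiply $s\,d\theta_0$ by a large constant, interpolate linearly from $\chi$ to $1$ and from $\log(g_l/(z-a_l))$ to $0$, and restore the constant. This is a family of Liouville forms on a large box $\{|s|,|\mu_1|,|\mu_2|\le N\}$.
\end{remark}

The Lagrangians of Theorem \ref{th:hms} are obtained by transporting the positive real loci of the conics along the two rays. Since $g_1=g_2=1$ near the rays, they are
\[
 L_i=\{\theta_0=i/2,\ u_1,v_1,u_2,v_2>0\}.
\]
They are sections of $\rho$ on which $\lambda$ vanishes, so $Z$ is tangent to them. The region $\{s<1\}$ is an open subset of $T^*T^3$ with its canonical one-form. There the $L_i$ are cotangent fibers, and $T=\rho^{-1}(0)$ is the zero section. As in \cite{CPU}, we use the grading of $Y^0$ for which the regular fibers of $\rho$ have zero Maslov class. It restricts to the standard grading of $T^*T^3$, and we give $L_0$ and $L_1$ the standard grading of cotangent fibers.

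We also need the Lagrangian 3-spheres
\[
 S_i=\{\mu_1=\mu_2=0,\ s=2,\ |\theta_0-i/2|\le\tfrac14\},
\]
which lie over the two half-circles joining $a_1$ and $a_2$. The sphere $S_i$ meets $L_i$ transversally in one point and is disjoint from $L_{i+1}$.

Let $\widetilde Y\to Y^0$ be the infinite cyclic cover on which $\theta_0$ is real-valued. The formula for $L_i$ defines a lift $\widetilde L_i\subset\widetilde Y$ for every $i\in\bZ$. For $\xi=(\xi_0,\xi_1,\xi_2)\in\bR^3$, let $\Phi_\xi$ be the time-one flow of $\xi\cdot\rho$ on $\widetilde Y$. This is an action of $\bR^3$. We regard a function $H$ on $\bR^3$ as a Hamiltonian through $\rho$; its time-one flow on $\rho^{-1}(b)$ is $\Phi_{dH(b)}$. Put $\Lambda=\{0\}\times\bZ^2$ and
\[
 I_{ij}=\frac{j-i}2\,s+\sum_{i<l\le j}h(\mu_l),
 \quad
 U_{ij}=
 \begin{cases}
 \{s<1\} & j<i,\\
 \bR^3 & j=i,\\
 \{s>3\}\cup\{\mu_l<-2\text{ for all }i<l\le j\} & j>i.
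 \end{cases}
\]

\begin{lemma}\label{lm:flow}
Let $p\in\widetilde L_i$, $b=\rho(p)$ and $\xi=dI_{ij}(b)+\eta$.
\begin{enumerate}
\item If $\Phi_\xi(p)\in\widetilde L_j$, then $(j-i)\eta_0\ge0$.
\item If $b\in U_{ij}$, then $\Phi_\xi(p)\in\widetilde L_j$ if and only if $\eta\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fields} we have $0\le d\theta_0(X_s)\le1$ everywhere, and $X_s=\partial_{\theta_0}$ near each $\widetilde L_j$. This proves (1), and also (2) for $i=j$. It remains to check that $\Phi_{dI_{ij}(b)}(p)\in\widetilde L_j$ for $b\in U_{ij}$. Follow $X_s$ from $p$ for time $(j-i)/2$. If $s>3$, then $\nu=1$ and $\partial_\mu\kappa=h'$, and $\arg g_l$ increases by one each time we cross the $l$-th half-strip. Each crossing changes $\theta_l$ by $-h'(\mu_l)$, and the term $h(\mu_l)$ in $I_{ij}$ undoes this change. In the other cases $X_s=\partial_{\theta_0}$ along the whole trajectory, and $dI_{ij}(b)=((j-i)/2,0,0)$.
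\end{proof}

\section{Line bundles on the resolved conifold}\label{sc:coh}

The following is a localized form of a well-known tilting result (cf.~\cite{VdB}).

\begin{proposition}\label{pr:B}
The bundle $E=\cO\oplus\cO(1)$ has no higher self-extensions, and $\cO$ and $\cO(1)$ generate $D^b\coh X^0$ under shifts and cones. The morphisms
\[
 e_1=x,\ f_2=y:\cO\to\cO(1),
 \qquad
 e_2=t_1,\ f_1=t_2:\cO(1)\to\cO
\]
satisfy
\begin{equation}\label{eq:relations}
 f_le_l=(1+w_l)\,\mathrm{id},\qquad e_lf_l=(1+w_l)\,\mathrm{id}.
\end{equation}
The two identities, the composable words in $e_1,e_2$ and the composable words in $f_1,f_2$ form a basis of $\End E$ over $R=\bC[w_1^{\pm1},w_2^{\pm1}]$.
\end{proposition}

\begin{proof}
The group $H^*(X^0,\cO(d))$ is the localization at $w_1w_2$ of
\[
 H^*(X,\cO(d))=\bigoplus_{n\ge0}H^*(\bP^1,\cO(d+n))^{\oplus(n+1)}.
\]
For $d\ge-1$ it lies in degree zero and is the weight $d$ part of $\bC[x,y,t_1,t_2][(w_1w_2)^{-1}]$. This ring is free over $R$ on the monomials divisible by neither $xt_2$ nor $yt_1$. Those of weight $0$ or $\pm1$ are $x^mt_1^n$ and $t_2^my^n$ with $|m-n|\le1$, which are the words in the statement.

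The projection $X^0\to\bP^1$ is affine, so the pull-back $E$ of the generator $\cO\oplus\cO(1)$ on $\bP^1$ is a compact generator of the quasi-coherent derived category. Hence $E$ split-generates $D^b\coh X^0$ \cite[Theorem 2.1.2]{BvdB}. A dense triangulated subcategory is determined by its image in $K_0$ \cite[Theorem 2.1]{Tho}. Since $K_0(X^0)$ is a quotient of $K_0(X)=K_0(\bP^1)$, it is spanned by $\cO$ and $\cO(1)$, and no direct summands are needed.
\end{proof}

\section{Wrapped Fukaya category}\label{sc:fuk}

We use the notation of Appendix \ref{sc:facts}. For a Hamiltonian $G$ which is linear at infinity, $\varphi_G$ is the time-one flow, $\iota_G:L\to\varphi_GL$ is the induced isomorphism, and $c_G:\HF^*(\varphi_GL,K)\to\HW^*(L,K)$ is the map to the direct limit.

A chord from $L_i$ lifts to a chord from $\widetilde L_i$ to some $\widetilde L_j$. Strips and triangles lift as well, so the Floer groups split accordingly. Write $A_{ij}=A_{i+2,j+2}$ for the summand of $\HW^*(L_i,L_j)$ given by chords from $\widetilde L_i$ to $\widetilde L_j$. Then $A_{jk}A_{ij}\subset A_{ik}$.

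For $m\in\bZ^2$, the flow of $m\cdot\mu=m_1\mu_1+m_2\mu_2$ is a loop. It preserves the graded Lagrangian $T$, so it does not shift gradings. By (F1), the elements $w^m=w_1^{m_1}w_2^{m_2}:=\iota_{m\cdot\mu}$ are natural automorphisms of the identity functor. They make each $A_{ij}$ an $R$-module, and composition is $R$-bilinear.

\begin{lemma}\label{lm:torus}
The map $R\to A_{ii}$ is injective.
\end{lemma}

\begin{proof}
Equip $T$ with a flat line bundle. Then $\HW^*(L_i,T)$ is one-dimensional, and by (F1), $w_l$ acts on it by the holonomy along the $l$-th circle, up to a fixed sign. An element of the kernel acts by zero. Since the holonomies are arbitrary, it is a Laurent polynomial vanishing on $(\bCx)^2$.
\end{proof}

Call a smooth function $H$ on $\bR^3$ \emph{tame} if $dH$ and $H(b)-b\cdot dH(b)$ are bounded. Examples are the $I_{ij}$ and
\[
 Q=q(s)+q(\mu_1)+q(\mu_2),\qquad q(t)=\sqrt{1+t^2}.
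\]
Lemma \ref{lm:linear} replaces a tame $H$ by a Hamiltonian $H^N$ which is linear at infinity and equals $H$ on $\{Q\le N\}$. Its chords are easy to list.

\begin{lemma}\label{lm:chords}
Let $F$ be tame and $H=I_{ij}+F$. Suppose that for some $\delta>0$,
\begin{itemize}
\item[(a)] $(j-i)\,\partial_sF\le-\delta$ outside $U_{ij}$, and
\item[(b)] $dF$ has distance at least $\delta$ from $\Lambda$ outside a compact set.
\end{itemize}
Then for large $N$, the map $\rho$ is a bijection from $\varphi_{H^N}\widetilde L_i\cap\widetilde L_j$ to $\{b\mid dF(b)\in\Lambda\}$. Near each intersection point, $\varphi_{H^N}\widetilde L_i$ is the graph of $dF$ over $\widetilde L_j$ in the coordinates $(\rho,\theta_0,\theta_1,\theta_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:linear}(2), a chord gives a point $p\in\widetilde L_i$ over some $b$ with $\Phi_{dI_{ij}(b)+\eta}(p)\in\widetilde L_j$ and $\eta=dF(b)+O(1/N)$. Lemma \ref{lm:flow}(1) and (a) force $b\in U_{ij}$. Then $\eta\in\Lambda$ by Lemma \ref{lm:flow}(2), and (b) confines $b$ to a compact set independent of $N$. There $H^N=H$ and $\eta=dF(b)$. Conversely, $dF(b)\in\Lambda$ implies $b\in U_{ij}$ by (a). Over the open set $U_{ij}$ the flow of $I_{ij}$ carries $\widetilde L_i$ to $\widetilde L_j$, and the remaining assertions follow.
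\end{proof}

\begin{definition}
For tame $H$, let $V_{ij}(H)$ be the set of elements of $A_{ij}$ which, for every $\epsilon>0$, lie in $\im c_G$ for some $G$ satisfying $G\le H+\epsilon Q$ outside a compact set.
\end{definition}

Clearly $V_{ij}(H)\subset V_{ij}(H')$ if $H-H'$ is bounded above.

\begin{lemma}\label{lm:filtration}
The sets $V_{ij}(H)$ are linear subspaces with the following properties.
\begin{enumerate}
\item $w^m\in V_{ii}(m\cdot\mu)$, and $V_{jk}(H)\,V_{ij}(H')\subset V_{ik}(H+H')$.
\item The spaces $V_{ij}(I_{ij}+tQ)$, $t\ge0$, exhaust $A_{ij}$, and
\[
 \dim V_{ij}(I_{ij}+tQ)\le(2\lfloor t\rfloor+1)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and Lemma \ref{lm:linear}(1), an element of $A_{ij}$ lies in $V_{ij}(H)$ if and only if, for every $\epsilon>0$, it lies in $\im c_{(H+\epsilon Q)^N}$ for all large $N$. So $V_{ij}(H)$ is a subspace, and the product rule follows from \eqref{eq:product}. For $G=(\epsilon Q)^N$ we have $1\in\im c_G$, and hence $w^m\in\im c_{G+m\cdot\mu}$. This proves (1).

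Exhaustion holds by (F2), since $I_{ij}$ and all Hamiltonians linear at infinity are $O(Q)$. For the bound, choose $t<t'<\lfloor t\rfloor+1$ and put $F=t'Q(s-s_0,\mu_1,\mu_2)$, where $s_0=4$ if $j>i$ and $s_0=0$ otherwise. Condition (a) of Lemma \ref{lm:chords} holds by the choice of $s_0$. Condition (b) holds because, outside a compact set, some partial derivative of $F$ is close to $\pm t'\notin\bZ$. The condition $dF\in\Lambda$ reads $s=s_0$ and $t'q'(\mu_l)\in\bZ$ for $l=1,2$. It has $(2\lfloor t\rfloor+1)^2$ solutions, all non-degenerate. Any finite subset of $V_{ij}(I_{ij}+tQ)$ lies in $\im c_{(I_{ij}+F)^N}$ for large $N$, which proves (2).
\end{proof}

The next lemma is the main step. We choose two Hamiltonians whose chords lie in the same regular fiber of $\rho$, so that the triangle which multiplies them shrinks to a point.

\begin{lemma}\label{lm:product}
For $l=1,2$ there are elements $e_l\in V_{l-1,l}(I_{l-1,l})$ and $f_l\in V_{l,l-1}(I_{l,l-1})$ of degree zero such that $f_le_l=\alpha+\beta w_l$ with $(\alpha,\beta)\in\bC^2\setminus\{0\}$.
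\end{lemma}

\begin{proof}
We treat $l=1$; for $l=2$, exchange $\mu_1$ and $\mu_2$. Let $\sigma=\sigma(\mu_1)$ be a smooth non-decreasing function which is $0$ for $\mu_1\le-3$ and $4$ for $\mu_1\ge-2$. Put
\[
 F_+=\epsilon\,Q(s-\sigma,\mu_1+4,\mu_2),
 \qquad
 F_-=\epsilon\,Q(s,\mu_1+4,\mu_2),
\]
where $\epsilon>0$ is so small that $|dF_\pm|<\frac14$. Consider the tame functions
\[
 H_+=I_{01}+F_+,\qquad H_-=I_{10}+F_-,\qquad F_0=H_++H_-=h(\mu_1)+F_++F_-.
\]
Lemma \ref{lm:chords} applies to them, with $(i,j)=(0,1)$, $(1,0)$ and $(0,0)$ respectively. Indeed, $s-\sigma\le-1$ outside $U_{01}$ and $s\ge1$ outside $U_{10}$, which gives (a). When a coordinate is large in absolute value, the corresponding partial derivative of $F_\pm$ or $F_0$ is close to $\pm\epsilon$ or $\pm2\epsilon$ modulo $\bZ$, which gives (b).

\emph{The inputs.} Each of the conditions $dF_\pm\in\Lambda$ has the single solution $b_0=(0,-4,0)$, a non-degenerate minimum. Fix a large $N$, and let $e_1\in A_{01}$ and $f_1\in A_{10}$ be the images of the corresponding generators under $c_{H_\pm^N}$.

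\emph{The output.} The condition $dF_0\in\Lambda$ means that $s=\sigma/2$, $\mu_2=0$ and
\[
 h'(\mu_1)+\epsilon\,q'(\sigma/2)\,\sigma'+2\epsilon\,q'(\mu_1+4)\in\bZ.
\]
For $\mu_1\le-2$, this expression has the sign of $\mu_1+4$ and absolute value less than $\frac12$. For $\mu_1\ge-2$, it increases strictly towards $1+2\epsilon$. So there are exactly two solutions, one of which is $b_0$. Near both, $\sigma$ is constant and $F_0$ has positive definite Hessian. Thus the $(0,0)$-summand of the Floer complex of $F_0^N$ has dimension two. On the other hand,
\[
 F_0\ge\max(0,\mu_1)+2\epsilon Q-\text{const},
\]
so $\im c_{F_0^N}$ contains $1$ and $w_1$ by Lemma \ref{lm:filtration}(1). These are linearly independent by Lemma \ref{lm:torus}. Hence the differential vanishes, and $c_{F_0^N}$ maps this summand isomorphically to $\bC\oplus\bC w_1$.

\emph{The triangle.} By \eqref{eq:product}, $f_1e_1$ is the image of a triangle product for the Lagrangians
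\[
 L_0,\qquad\varphi_{H_-^N}L_1,\qquad\varphi_{F_0^N}L_0.
\]
Both inputs are the point $p\in L_0$ over $b_0$. We claim that the coefficient of $p$ in the output is $\pm1$. Each side of a triangle with all three corners at $p$ is a closed loop in an exact Lagrangian. The triangle therefore has zero area and is constant. Near $p$ the three Lagrangians are the graphs of $0$, $dF_-$ and $2\,dF_-$. All three corners are thus of Morse index zero, and the linearized operator at the constant triangle has index zero. An element of its kernel is a holomorphic triangle in $T_pY^0$ with sides on linear Lagrangians and corners at $0$, so it vanishes, again for reasons of area. Hence the constant triangle is regular, and the claim follows. (If one perturbs away the triple intersection, regularity and Gromov compactness leave exactly one small triangle.) We conclude that $f_1e_1$ is a non-zero element of $\bC\oplus\bC w_1$.

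\emph{Degrees and filtration.} The chord defining $f_1$ lies in $\{s<1\}\subset T^*T^3$, where its degree is the Morse index of $F_-$, namely zero. Since $f_1e_1\ne0$ has degree zero, so does $e_1$. By Lemma \ref{lm:linear}(1), $e_1$ is a non-zero element of $V_{01}(I_{01}+2\epsilon Q)$, which has dimension at most one by Lemma \ref{lm:filtration}(2). This holds for all small $\epsilon$. These nested lines therefore coincide with each other and with their intersection $V_{01}(I_{01})$. The same argument applies to $f_1$.
\end{proof}

\begin{lemma}\label{lm:sphere}
After multiplying $e_l$ and $w_l$ by non-zero constants, $f_le_l=1+w_l$.
\end{lemma}

\begin{proof}
The space $\HW^*(L_{l-1},S_{l-1})$ is one-dimensional, so the unit $w_l$ acts on it by a scalar $\zeta\ne0$. The product $f_le_l=\alpha+\beta w_l$ acts by zero, because its action factors through $\HW^*(L_l,S_{l-1})=0$. Hence $f_le_l=\alpha(1-w_l/\zeta)$ with $\alpha\ne0$. Replace $e_l$ by $e_l/\alpha$ and $w_l$ by $-w_l/\zeta$.
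\end{proof}

\begin{proposition}\label{pr:A}
The morphisms $e_l$ and $f_l$ satisfy \eqref{eq:relations}, and $A_{ij}$ is the free $R$-module generated by
\[
 P_{ij}=
 \begin{cases}
 e_j\cdots e_{i+1} & j>i,\\
 \mathrm{id} & j=i,\\
 f_{j+1}\cdots f_i & j<i.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lm:filtration}(1) and \ref{lm:product} give $P_{ij}\in V_{ij}(I_{ij})$. For an integer $t\ge0$, the $(2t+1)^2$ elements $w^mP_{ij}$ with $|m_1|,|m_2|\le t$ therefore lie in $V_{ij}(I_{ij}+tQ)$. If $P_{ij}$ has zero annihilator in $R$, they are linearly independent. They then form a basis by Lemma \ref{lm:filtration}(2), and $A_{ij}=R\,P_{ij}$.

By Lemma \ref{lm:torus} this applies to $i=j$, so $A_{ii}=R$. In particular $e_lf_l$ is multiplication by some $r\in R$. Evaluating $f_le_lf_le_l$ in two ways gives $r(1+w_l)=(1+w_l)^2$, which proves \eqref{eq:relations}. Consequently $P_{ji}P_{ij}\in R$ is a product of factors $1+w_l$. Since $R$ is a domain, every $P_{ij}$ has zero annihilator.
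\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hms}]
By Propositions \ref{pr:B} and \ref{pr:A}, the algebras $\bigoplus_{i,j=0}^1\HW^*(L_i,L_j)$ and $\Hom^*(E,E)$ lie in degree zero and have the same basis over $R$. In both, the relations \eqref{eq:relations} determine all products of basis elements. So they are isomorphic, with $L_i$ corresponding to $\cO(i)$. An $A_\infty$-category with cohomology in degree zero is quasi-equivalent to its cohomology. Hence $\cW$ is quasi-equivalent to the full subcategory on $\cO$ and $\cO(1)$ of the dg enhancement of $D^b\coh X^0$. Passing to twisted complexes and using Proposition \ref{pr:B} gives the theorem.
\end{proof}

\appendix
\section{Wrapped Floer cohomology and integrable Hamiltonians}

\subsection{Hamiltonian invariance}\label{sc:facts}

We list the general facts used above, which hold on any Liouville manifold. See \cite{AS10} and \cite[Section 3]{GPS} for the constructions, and \cite{Sei97} and \cite[Section 1.2]{LS} for the case of loops.

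Lagrangians are exact and invariant under the Liouville flow at infinity, and they carry gradings, spin structures and flat line bundles. If $L$ and $K$ are disjoint at infinity, then $\HF^*(L,K)$ is the cohomology of a complex generated by their intersection points, made transverse by a small compactly supported perturbation. Its product counts holomorphic triangles. There is a map $\HF^*(L,K)\to\HW^*(L,K)$ which respects products, and it is an isomorphism if $K$ is compact. A Hamiltonian $G$ is \emph{linear at infinity} if $ZG=G$ outside a compact set.

\begin{itemize}
\item[(F1)] The flow of such a $G$ gives isomorphisms $\iota_G\in\HW^0(L,\varphi_GL)$, natural in $L$. (For $G$ positive at infinity, $\iota_G$ is the inverse of the continuation element.) If $G$ and $G'$ Poisson commute, then $\iota_{G+G'}=\iota_G\iota_{G'}$. If the flow preserves $L$, then $\iota_G$ is given by transport of the flat bundle and the spin structure along the flow.
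\item[(F2)] When $\varphi_GL$ and $K$ are disjoint at infinity, define $c_G:\HF^*(\varphi_GL,K)\to\HW^*(L,K)$ by $c_G(a)=a\,\iota_G$. These are the maps to the direct limit which defines $\HW^*$. Their images exhaust $\HW^*(L,K)$, and $\im c_G\subset\im c_{G'}$ if $G<G'$ outside a compact set. If $K=L$ and $G>0$ outside a compact set, then $1\in\im c_G$.
\end{itemize}
For commuting $G$ and $G'$, it follows from (F1) that
\begin{equation}\label{eq:product}
 c_G(a)\,c_{G'}(a')=c_{G+G'}\bigl(a\cdot\varphi_G(a')\bigr).
\end{equation}

\subsection{Making a tame Hamiltonian linear at infinity}

\begin{lemma}\label{lm:linear}
For each large $N$ there is a linear map $H\mapsto H^N$ from tame functions to mutually commuting Hamiltonians on $Y^0$ which are linear at infinity. It fixes $\mu_1$ and $\mu_2$ and has the following properties, where $C$ depends on $H$ but not on $N$.
\begin{enumerate}
\item $H^N=H$ on $\{Q\le N\}$, and $|H^N-H|\le CQ/N$ everywhere.
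\item A time-one chord of $H^N$ from $\widetilde L_i$ to $\widetilde L_j$ gives $p\in\widetilde L_i$ and $\xi\in\bR^3$ such that
\[
 \Phi_\xi(p)\in\widetilde L_j,\qquad|\xi-dH(\rho(p))|\le C/N.
\]
If $Q(p)\le N$, then it is the chord of $H$ starting at $p$, and $\xi=dH(\rho(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:model}, $ZH-H$ is bounded for every tame $H$, including $Q$. Let $\Psi(p,r)$ be the image of $p$ under the Liouville flow for time $\log r$. Integrating along this flow, we find that for large $N$,
\begin{equation}\label{eq:growth}
 ZQ(p)\ge N/2,\qquad Q(\Psi(p,r))\ge rN/2,\qquad |H(\Psi(p,r))-rH(p)|\le C'r
\end{equation}
whenever $Q(p)\ge N$ and $r\ge1$. Here $C'=\sup|ZH-H|$. In particular, every Hamiltonian which is linear at infinity is $O(Q)$.

Let $\Gamma$ be the curve in the $(Q,r)$-plane obtained from $\{Q\le2N,\ r=1\}\cup\{Q=2N,\ r\ge1\}$ by rounding the corner inside $\{Q>N\}$, with a non-zero tangent vector $(\dot Q,\dot r)$ satisfying $\dot Q,\dot r\ge0$. Put
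\[
 \widehat Y=\{(p,r)\in Y^0\times\bR_{>0}\mid(Q(p),r)\in\Gamma\}.
\]
The fibers of $\Psi$ are the orbits of $r\partial_r-Z$. Along them $r$ increases, and $Q$ strictly decreases as long as $Q\ge N$. Each fiber therefore meets $\widehat Y$ exactly once, transversally, and $\Psi:\widehat Y\to Y^0$ is a diffeomorphism. It satisfies $\Psi^*\lambda=r\lambda$, and $\Psi(p,r)\in L_i$ if and only if $p\in L_i$. Define
\[
 H^N(\Psi(p,r))=rH(p),\qquad(p,r)\in\widehat Y.
\]
This is linear at infinity, where the Liouville vector field is $r\partial_r$. We have $\mu_l^N=\mu_l$ since $Z\mu_l=\mu_l$, and (1) follows from \eqref{eq:growth}.

We claim that the Hamiltonian vector field of $rH$ on $(\widehat Y,d(r\lambda))$ is
\[
 W=X_H+\gamma X_Q,\qquad\gamma=\frac{(H-ZH)\,\dot r}{ZQ\;\dot r+r\,\dot Q}.
\]
This field preserves $r$ and $\rho(p)$, so it is tangent to $\widehat Y$. Using $\lambda(X_H)=ZH$, we compute
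\[
 d(r\lambda)(W,\cdot)+d(rH)=(H-ZH)\,dr-\gamma\,(ZQ\,dr+r\,dQ).
\]
The right hand side vanishes on $\widehat Y$ by the choice of $\gamma$, which proves the claim. Since $W$ preserves $rH'$ for every tame $H'$, the Hamiltonians $H^N$ commute. By \eqref{eq:growth} we have $|\gamma|\le2C'/N$, and $\gamma=0$ where $Q\le N$. The time-one flow of $W$ sends $(p,r)$ to $(\Phi_\xi(p),r)$, where
\[
 \xi=dH(\rho(p))+\Bigl(\int_0^1\gamma\,dt\Bigr)\,dQ(\rho(p)).
\]
As $dQ$ is bounded, this proves (2).
\end{proof}

To define $c_{H^N}$, we need $\varphi_{H^N}L_i$ and $L_j$ to be disjoint at infinity. Adding a constant $\tau\in[0,1]$ to $H$ does not change $dH$, and the estimates above are uniform in $\tau$. It changes $H^N$ by $\tau r$, which generates the Reeb flow at infinity. By Sard's theorem, the lengths of Reeb chords between two Legendrians form a set of measure zero, so disjointness holds for almost every $\tau$. Such generic constants are understood to be added throughout Section \ref{sc:fuk}.

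\end{document}
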